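\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Finite Menus in Monopolistic Screening\\ with an Information Intermediary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monopolist posts a menu of qualities and prices, and an intermediary who is biased toward quality then decides what the buyer learns. Kyriazis and Lou (2026) study this problem among finite menus and leave open whether the restriction is costly. We prove that it is not. Under their assumptions, and for every positive bias, every optimal menu sells finitely many items, and these items alone form an optimal menu. We then solve the uniform-quadratic case over all menus. The solution corrects their characterization: their equally spaced menu is strictly suboptimal on infinitely many intervals of biases, and new products enter at the top of the line. Finally, we show that their assumption of an increasing hazard rate cannot be dropped. Without it, every finite menu can be suboptimal.
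\end{abstract}

\section{Introduction}

Buyers often learn what a product is worth to them from a reviewer, a consultant or a platform. Such an adviser may care about the buyer and still lean toward the high end of the market. The seller then designs her product line for two audiences. It must sort buyers, and it must lead the adviser to inform them in a profitable way.

In this paper, we determine the form of that product line in the model of \citet{kl}. A seller (she) posts a menu. An intermediary (he), whose payoff is the buyer's surplus plus $b$ times quality, then commits to a signal about the buyer's value. Kyriazis and Lou find the unrestricted optimum for $b=0$, where it has a continuum of items, and, under further assumptions, for large $b$. In between they allow only finite menus, and they ask whether a menu containing a continuum could do better. Their main result (Propositions 5 and 6) states that the best finite menu is what we call a \emph{ladder}. Values are pooled into intervals, the mean of each served interval exceeds its lower end by exactly $b$, and each upgrade is priced at that mean.

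Our main result answers their question for the whole range of biases, with no added assumption. For every $b>0$, every optimal menu sells finitely many items, and the unsold items can be deleted. The items are generated from the intermediary's dual price function by a recursion, of which the ladder is a special case.

Our second result shows that this special case is not always the optimal one, even with uniform values and quadratic costs. We solve that environment exactly. The ladder is optimal among all menus unless the fractional part of $(1+b)/(4b)$ lies between $\sqrt3/4$ and a constant close to $0.645$. In that range the seller does strictly better by selling a premium item to a short interval of top values. Variety still expands as the bias falls, as Kyriazis and Lou argue, but at different thresholds.

Our third result marks the limit of the first. If the hazard rate of values is not increasing, the seller may gain from items that nobody buys, because they discipline the intermediary. We give an example in which every finite menu can be improved.

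\subsection*{Related Literature}

The screening environment is that of \citet{mr}, and the closest paper is \citet{kl}. \citet{bhm} prove that finite menus are optimal for every prior when the seller herself informs the buyer; \citet{bp} obtain coarse information in auctions. We borrow the central idea of \citet{bhm}, that pooling nearby types saves more in rents than it loses in surplus. Their argument does not apply directly, because a local change of the menu can alter the intermediary's response far away. Our third result shows that their prior-free conclusion is in fact false here.

On the methodological side, we use the price functions of \citet{dm} and \citet{dk}. Describing menus through these functions is an idea of Mensch and Ravid, now part of \citet{mrt}, who study a buyer with costly learning. The reduction to at most two posterior means per pooling interval is due to \citet{kms} and \citet{absy}.

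\subsection*{Organization of the Paper}

Section 2 describes the model, and Section 3 sets up a relaxed problem. Section 4 states the main result. Section 5 solves the uniform-quadratic environment. Section 6 discusses the hazard rate, and Section 7 concludes. Proofs are in the Appendix.

\section{Model}

The model is that of \citet{kl}. The buyer's value $\theta\in[0,1]$ has distribution $F$, with a density $f$ that is positive on $[0,1)$. We write $D=1-F$ and, except in Section 6, assume that the hazard rate $f/D$ is increasing.\footnote{Monotonicity is weak unless stated otherwise. For a convex function $p$, $p'$ is the right derivative.} Quality $q\in[0,\bar q]$ costs $c(q)$, where $c$ is strictly increasing, strictly convex and continuously differentiable, with $c(0)=0$. A menu is a compact set of items $(q,t)\in[0,\bar q]\times\mathbb R_+$ containing $(0,0)$. An item gives the seller the \emph{margin} $t-c(q)$, the buyer $\theta q-t$, and the intermediary $(\theta+b)q-t$. Throughout, $b>0$.

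A buyer with posterior mean $w$ picks his best item $(q(w),t(w))$, breaking ties toward higher quality. The intermediary's indirect utility is therefore
\[
u(w)=(w+b)q(w)-t(w)=bq(w)+\int_0^w q(v)\,dv .
\]
Having seen the menu, he chooses the distribution $G$ of $w$ from the set $MPC(F)$ of distributions with
\[
I_G(x):=\int_0^x(F-G)\ge0\quad\text{for all }x,\qquad I_G(1)=0 .
\]
An \emph{outcome} is a menu together with a $G$ that maximizes $\int u\,dG$ over $MPC(F)$. The monopolist chooses an outcome to maximize her expected margin.

\section{Preliminary Analysis}

\subsection{Pools and the Dual Price Function}

A \emph{cutoff} of $G$ is a zero of $I_G$. A \emph{pool} is the closure of a maximal open interval on which $I_G>0$. At a cutoff, $G$ is continuous and equals $F$, so $G$ and $F$ have the same mass and mean between any two cutoffs. The \emph{types} are the points of $\Sigma=\supp G\cap[0,1)$.

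\begin{definition}
A \emph{plan} is a triple $(G,p,q)$, with $G\in MPC(F)$, such that:
\begin{itemize}
\item[(P1)] $p:[0,1)\to\mathbb R_+$ is convex, increasing, and affine on every pool;
\item[(P2)] $q:\Sigma\to[0,\bar q]$ is increasing and $q(w)\le p'(w)$;
\item[(P3)] with $t(w):=(w+b)q(w)-p(w)$, each type $w$ weakly prefers his item $(q(w),t(w))$ to $(0,0)$ and to the items of all lower types.
\end{itemize}
Its profit is $\int\pi\,dG$, where $\pi(w)=t(w)-c(q(w))$.
\end{definition}

\begin{lemma}\label{relax}
Every outcome gives rise to a plan with the same distribution and the same item for each type.
\end{lemma}

\subsection{Reformulating the Monopolist's Problem}

Maximizing profit over plans is a relaxation. A plan ignores that the intermediary might sell an item at a lower posterior mean than intended. The next condition removes this possibility.

\begin{definition}
Consider a plan with finitely many types $w_1<\dots<w_n$ and items $(q_i,t_i)$, and let item $0$ be $(0,0)$. Type $i$ is \emph{loose} if $q_i<p'(w_i)$ and he strictly prefers item $i$ to item $i-1$. The plan is \emph{tight} if no type is loose, that is, if
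\begin{equation}\label{rec}
\begin{aligned}
q_1&=\min\{p'(w_1),\ p(w_1)/b\},\\
q_i&=\min\Big\{p'(w_i),\ q_{i-1}+\frac1b\int_{w_{i-1}}^{w_i}\big(p'(v)-q_{i-1}\big)\,dv\Big\}\qquad(i\ge2).
\end{aligned}
\end{equation}
\end{definition}

\begin{lemma}\label{implement}
Take a tight plan with $t_1\ge0$, and post only its items and $(0,0)$. Then $u\le p$, each type picks his own item, and the menu together with $G$ is an outcome.
\end{lemma}

Neither lemma uses the hazard rate assumption.

\section{The Optimal Menu}

\begin{proposition}\label{main}
For every $b>0$, an optimal outcome exists. In every optimal outcome:
\begin{itemize}
\item[(i)] the buyer's purchase lies in a finite set of items with probability one;
\item[(ii)] deleting all other items, except $(0,0)$, leaves an optimal outcome;
\item[(iii)] once the posteriors that buy the same item are merged, the qualities satisfy \eqref{rec} and $t_i=(w_i+b)q_i-p(w_i)$, for a piecewise linear $p$ that satisfies (P1).
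\end{itemize}
Moreover, some optimal outcome is given by a tight plan with at most two types in each pool.
\end{proposition}

The proof has two parts. The first shows, in the relaxed problem, that items cannot accumulate. Pooling nearby types relaxes the incentive constraints of the types above them, and the seller can turn this slack into higher qualities or higher prices while keeping $p$ convex. At the top of the distribution there is nobody above, and a different argument is needed. The second part uses the hazard rate to show that a finite optimal plan is tight. Hence the relaxation is exact.

In a ladder, the two terms of each minimum in \eqref{rec} are equal. Proposition \ref{main} also allows the price function to be steeper than the quality sold. The next section shows that this matters.

\section{The Uniform-Quadratic Environment}

Let $F$ be uniform, $c(q)=q^2/2$ and $\bar q\ge1$. For $b\ge1/3$ the single item $(2/3,4/9)$ is optimal \citep[Proposition 3]{kl}, so let $b<1/3$. A ladder now consists of pools of length $2b$, counted down from $1$.

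\begin{example}
Let $b=1/5$. The best ladder sells quality $0.8$ at price $0.64$ to the pool $[0.6,1]$ and earns $0.128$; a second rung has virtual value zero. Offer instead the items $(0.77,\,0.6006)$ and $(0.99,\,0.8184)$, which are bought from $w=0.78$ and from $w=0.99$. Let $p$ vanish on $[0,0.58]$, have slope $0.77$ on $[0.58,0.98]$, and have slope $5.17$ on $[0.98,1]$. Then $p\ge u$, with equality at the three midpoints, so pooling these three intervals is optimal for the intermediary. Profit is $0.128227>0.128$.
\end{example}

Thus Propositions 5 and 6 of \citet{kl} do not hold as stated. Their proof sets the slope of the price function equal to the quality at every type, but at a jump of the allocation the slope can be larger.

To state the solution, let
\[
T=\frac{1+b}{4b},\qquad \tau=T-\lfloor T\rfloor,\qquad g(z)=\frac{(1+z)\sqrt{3-4z}}4 .
\]

\begin{proposition}\label{uq}
There is a constant $\bar\tau\approx0.645$ with the following property. For $0<b<1/3$, let $z$ be the smallest positive solution of $z+g(z)=\tau$ if $\sqrt3/4<\tau<\bar\tau$, and let $z=1$ otherwise. Put
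\[
N=\Big\lceil\frac14\Big(\frac1b+1-\sqrt3\Big)\Big\rceil .
\]
Then the following $N$-item outcome is optimal among all outcomes. Counting from the top, the first pool has length $2bz$, the next $N-1$ pools have length $2b$, and the remaining values are excluded. The midpoint $w^j$ of the $j$th pool buys
\[
q^1=w^1,\qquad q^j=w^j-(z+j-2)(w^{j-1}-w^j)\quad(2\le j\le N),
\]
at the price that makes him indifferent to the next lower option. If $\sqrt3/4<\tau<\bar\tau$, every ladder is strictly suboptimal.
\end{proposition}

Item $n+1$ appears when $b$ falls below $1/(4n-1+\sqrt3)$, before the ladder would add it at $1/(4n+1)$. It enters with quality close to $1$ and a vanishing market share. Its share grows until $\tau$ reaches $\bar\tau$, where the seller switches to the ladder with $n+1$ rungs.

\section{Discussion: The Role of the Hazard Rate}

Without an intermediary, finiteness holds for every prior \citep{bhm}. This is no longer so when the intermediary is present.

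\begin{proposition}\label{irregular}
Let $b=1/10$. There are a prior with a positive density on $[0,1]$, a bound $\bar q$ and a cost function as in Section 2 for which no outcome with a finite menu is optimal.
\end{proposition}

In the example, the intermediary is tempted to mix a small group of middling values with the highest ones, which costs the seller premium sales. She diverts him with a cheap, loss-making item, which he can sell by mixing the same group with the lowest values. She wants the quality of this item to be as low as possible. An unsold item placed just below it lets her reduce that quality without disturbing the intermediary, and a finite menu always has room for another such item.

\section{Conclusion}

With an increasing hazard rate, any positive bias makes the optimal menu finite, although the optimal menu at zero bias is typically a continuum. In the uniform-quadratic environment, the optimum is a ladder whose top rung is sometimes shortened. For general primitives we do not have a closed form, and we have not determined when the number of items is monotone in the bias.

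\section*{Appendix}

The \emph{line} of an item $(q_i,t_i)$ is $u_i(\theta)=(\theta+b)q_i-t_i$. For convex integrable $p$ we have $\int p\,dF-\int p\,dG=\int I_G\,dp'$. So the two integrals agree exactly when $p$ is affine on every pool.

\subsection*{Proof of Lemma \ref{relax}}

We use strong duality \citep{dm,dk}: if $v$ is Lipschitz on $[0,1]$, there is a convex $p\ge v$ with $\int p\,dF=\max_{G\in MPC(F)}\int v\,dG$.

The function $u\ge0$ is bounded and upper semicontinuous. Take Lipschitz functions $v_n\downarrow u$, with dual solutions $p_n$. By compactness of $MPC(F)$, $\int p_n\,dF\to\int u\,dG$. The $p_n$ are convex and nonnegative with bounded integrals, so a subsequence converges on $(0,1)$ to a convex $p\ge u$. Since $G$ has no atom at $0$ or $1$, Fatou's lemma gives
\[
\int u\,dG\le\int p\,dG\le\int p\,dF\le\int u\,dG .
\]
Thus $p$ is affine on pools and, by upper semicontinuity, $p=u$ at every type $w>0$. For $w'>w$ we have $p(w')\ge u(w')\ge p(w)+q(w)(w'-w)$, so $p'(w)\ge q(w)\ge0$. Either types accumulate at $0$, or the lowest type lies inside a pool starting at $0$. In both cases $p$ is increasing, and we extend it to $0$ by continuity. Buyer optimality gives (P3). \qed

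\subsection*{Proof of Lemma \ref{implement}}

Suppose a posterior $w$ picks an item other than $(0,0)$, and let $i$ be the first type with that item. If $q_i=p'(w_i)$, then $u_i$ supports $p$. Otherwise type $i$ is indifferent between the distinct items $i-1$ and $i$. Then $w\ge w_i$, and $u_i(w)\le p(w)$ by (P2). Hence $u\le p$.

If type $i$ picked a different item $j$, then $j>i$ by (P3) and the tie-breaking rule, and $u_j(w_i)>p(w_i)$, a contradiction. In particular $t_j\ge t_1\ge0$ for all $j$. Finally, $\int u\,dG'\le\int p\,dF=\int u\,dG$ for all $G'\in MPC(F)$. \qed

\subsection*{Proof of Proposition \ref{main}}

\subsubsection*{Preliminaries}

For a plan, let $U=p-bq$ be the buyer's utility and let $S(w,y)=(w+b)y-c(y)$. Profit equals $\int S(w,q(w))\,dG-\int p\,dF$. For types $w<w'$, (P3) reads
\begin{equation}\label{ic}
b\,\big(q(w')-q(w)\big)\le p(w')-p(w)-q(w)(w'-w).
\end{equation}
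So $q$ is continuous on $\Sigma$. When modifying a plan it suffices to assign items to almost all types, and it is harmless to retain types that have left the support. For increasing $q$, the constraints \eqref{ic} are transitive.

We extend $q$ by setting $q(v)$ equal to the quality of the last type at or below $v$. Summing \eqref{ic} over fine partitions gives
\begin{equation}\label{env}
U(w')-U(w)\ge\int_w^{w'}q(v)\,dv,\quad\text{equivalently}\quad t(w')-t(w)\le\int_{(w,w']}v\,dq(v).
\end{equation}
Three further observations will be used repeatedly.

\emph{Contraction.} A mean-preserving contraction of $G$ within an interval on which $p$ is affine preserves (P1).

\emph{Short range.} If $w<w'\le w+b$ and $q(w)\le p'(w')$, then \eqref{ic} and convexity imply $q(w')\le p'(w')$.

\emph{Trimming.} Let $\gamma\le w^+$ and $\kappa\ge0$. Replace the item of each type $w\ge w^+$ by $(q-\eta,\,t-\gamma\eta)$, where $\eta(w)=\kappa/(w+b-\gamma)$. This lowers $p$ by $\kappa$ at these types. Since $\eta$ is decreasing and $w\ge\gamma$, monotonicity and \eqref{ic} are preserved among them. No margin falls if the units removed have average cost at least $\gamma$.

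The hazard rate assumption implies that $f$ has positive and finite one-sided limits on $[0,1)$. It also implies, for $x<y$ and $w=\EE(\theta\mid x\le\theta\le y)$,
\begin{equation}\label{haz}
D(x)(w-x)>D(y)(y-w),\qquad f(x-)\,\EE(\theta-x\mid\theta\ge x)\le D(x).
\end{equation}
The second inequality (for $x>0$) follows by comparison with an exponential tail. The first is trivial if $y=1$. Otherwise, since $\int_x^yD=D(x)(w-x)+D(y)(y-w)$, it says that the average of $D$ on $[x,y]$ exceeds the harmonic mean of $D(x)$ and $D(y)$. By log-concavity of $D$, that average is at least their geometric mean.

If two types share an item $(q,t)$, then so do all types between them, and $p$ has slope $q$ between them. We can therefore contract the buyers of each item to a single point without changing profit. Call the result \emph{merged}. In a merged plan, each item belongs to at most three types: an atom and two endpoints. Call a plan \emph{simple} if each item belongs to at most three types and each pool has at most two types in its interior.

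\begin{lemma}\label{exist}
An optimal plan exists. Let $(G,p,q)$ be a merged optimal plan. Let $\mathcal K$ be the set of $G'\in MPC(F)$ such that $\supp G'\subseteq\supp G$, every cutoff of $G$ is a cutoff of $G'$, and $(G',p,q)$ is optimal. Then $\mathcal K$ is convex and compact, and its extreme points give simple plans.
\end{lemma}

\begin{proof}
Along a maximizing sequence $\int p_n\,dF$ is bounded, so the $p_n$ are uniformly bounded and Lipschitz on compact subsets of $[0,1)$. By \eqref{ic}, the $q_n$ have increasing extensions with the same property. Pass to a subsequence along which $G_n$ converges weakly and $p_n,q_n$ converge locally uniformly. Since $I_{G_n}$ converges uniformly and every type of the limit is a limit of types, (P1)--(P3) survive. The integral of $S$ converges, and Fatou's lemma applies to $\int p_n\,dF$. So the limit is optimal.

With $p$ and $q$ fixed, profit is linear and continuous in $G'$, so $\mathcal K$ is convex and compact. Suppose a pool of $G'\in\mathcal K$ has three interior types. Some nonzero combination of the restrictions of $G'$ to small neighborhoods of them has zero mass and zero first moment. Adding or subtracting a small multiple of it is feasible, hence optimal. So $G'$ is not extreme.
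\end{proof}

\begin{lemma}\label{margin}
In an optimal plan, let $\hat w$ be a type and $z>\hat w$ a cutoff. Suppose that $z=1$, or that the first type $w^+\ge z$ has $\pi(w^+)\le\pi(\hat w)$. Then $\int_{(\hat w,z)}(\pi-\pi(\hat w))\,dG\ge0$.
\end{lemma}

\begin{proof}
Suppose the integral is negative. We may replace $\hat w$ by a maximizer of $\pi$ among the types at or below it. Let $(\hat q,\hat t)$ be its item and $\hat u$ the item's line.

For $r\le G(\hat w-)$, let $\mu$ be the mean of the quantiles of $G$ between $r$ and $G(z)$, and let $\ell$ be a line supporting $p$ at $F^{-1}(r)$. Start from $r=G(\hat w-)$ and the supporting line at $\hat w$ with slope $p'(\hat w)$. Lower $r$ and the slope $\ell'$ along a continuous path ending at $r=\ell'=0$. Initially $\mu\ge\hat w$, $\ell'\ge\hat q$ and $\ell(\mu)\ge\hat u(\mu)$. Throughout, $\ell(\hat w)\le\hat u(\hat w)$, so
\[
\ell(\mu)-\hat u(\mu)\le(\ell'-\hat q)(\mu-\hat w).
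\]
Hence we reach a point where $\ell(\mu)=\hat u(\mu)$, $\ell'\ge\hat q$ and $\mu\ge\hat w$.

Contract these quantiles to $\mu$, sell them $(\hat q,\hat t)$, and replace $p$ by $\ell$ on $[F^{-1}(r),z]$. If $F^{-1}(r)$ is inside a pool, then $\ell=p$ on that pool. So (P1)--(P3) hold below $z$, and profit from these types rises strictly. If $z=1$, we are done.

If $z<1$, we must lower $p$ above $z$ by $\kappa=p(z)-\ell(z)$. Put $y=q(w^+)-\hat q$ and $\Delta=t(w^+)-\hat t$. Then
\[
0\le\kappa\le p(w^+)-\hat u(w^+)=(w^++b)y-\Delta .
\]
Let $\gamma$ be the smaller of $w^+$ and the average of $c'$ on $[\hat q,q(w^+)]$, with $\gamma=0$ if $y=0$. By (P3) and the hypothesis, $\Delta\le\gamma y$. Raise all prices from $w^+$ on by $\kappa_0=\min\{\kappa,\gamma y-\Delta\}$, and obtain the remaining $\kappa-\kappa_0$ by trimming at unit price $\gamma$. Then $\eta\le y$, and no margin falls, by convexity of $c$. Type $w^+$ prefers his new item to $(\hat q,\hat t)$ by at least $(w^+-\gamma)(y-\eta)\ge0$. We have a more profitable plan, a contradiction.
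\end{proof}

\subsubsection*{Finiteness}

\begin{lemma}\label{interior}
The types of a simple optimal plan have no accumulation point in $[0,1)$.
\end{lemma}

\begin{proof}
Suppose types accumulate at $a<1$ from one side. By simplicity, so do cutoffs.

\emph{Step 1: Localization.} If $c'(q(a))>a$, or if $q$ is constant near $a$ on that side, then by \eqref{env} $\pi$ is decreasing there, strictly so across distinct items. This contradicts Lemma \ref{margin}. We can therefore choose an interval $J=[w_*,w^*]$ on that side, whose endpoints are types and one of which is $a$, such that, with $q^*=q(w^*)$,
\[
w^*-w_*\le b/2,\qquad c'(q^*)\le w_*+b/2,\qquad G(J)\le\tfrac b2\,(1-G(w^*)).
\]
Thus $\partial S/\partial y\ge b/2$ on $J\times[0,q^*]$. Let $J^\circ\subset J$ be an open interval adjacent to $a$ on which $q(w_*)<q<q^*$.

On $J$, write \eqref{ic} as $bq(w')\le(b-w'+w)q(w)+p(w')-p(w)$. The right side is increasing in $q(w)$. If $q(w)\le p'(w)$, it is also increasing in $w'$ and at least $bq(w)$. So if a function on $\Sigma\cap J$ satisfies \eqref{ic} and equals $q(w_*)$ at $w_*$, then it is at most $p'$ by the short-range observation, and its running maximum, truncated at $q^*$, also satisfies \eqref{ic}.

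\emph{Step 2: There is no slack.} The slack $Z(w)=U(w)-U(w_*)-\int_{w_*}^wq$ is increasing on $\Sigma\cap J$, and \eqref{ic} holds with room at least $Z(w')-Z(w)$. The function $\eta(w)=Z(w)(w^*-w)/b^2$ vanishes at both ends of $J$ and satisfies
\[
b\big(\eta(w')-\eta(w)\big)+\eta(w)(w'-w)\le Z(w')-Z(w).
\]
So $q+\eta$ satisfies \eqref{ic}. Its truncated running maximum gives a plan and raises profit by at least
\begin{equation}\label{gain}
\frac b2\int_J\min\{\eta(w),\,q^*-q(w)\}\,dG .
\end{equation}
By optimality $Z=0$ at the types in $J^\circ$. With $e=p'-q$, such types satisfy
\begin{equation}\label{bind}
b\,\big(q(w')-q(w)\big)=\int_w^{w'}e(v)\,dv .
\end{equation}
Applying \eqref{ic} from $w_*$ gives $e\ge q-q(w_*)$ on $J$. Hence $e$ has positive one-sided limits at each point of $J^\circ$, and $e(a-)>0$ if $a=w^*$.

\emph{Step 3: Pooling a window.} A \emph{window} is an interval $[x,x']\subset J^\circ$ whose ends are cutoffs. We consider windows shrinking to a point from one side; all $o(\cdot)$ terms refer to this limit. Put $L=x'-x$. Let $w_0$ be the last type at or below $x$, let $q_0=q(w_0)$, and let $w_3=\inf(\Sigma\cap(x',1))$. Expectations are conditional on the window, with $\bar w=\EE w$.

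Contract the window to $\bar w$ and replace $p$ on it by its chord, of slope $q_0+\sigma$. Give $\bar w$ the quality $\hat q$ for which \eqref{ic} binds relative to $w_0$. Let $H\ge0$ be the value of the chord at $\bar w$ minus $\EE p(w)$. Then
\[
\hat q=\EE q+\frac1b\Big(H+\EE\int_{w_0}^w(q-q_0)\Big),
\]
and the slack from $w_3$ on becomes
\begin{equation}\label{Gamma}
\Gamma=\int_x^{w_3}(q-q_0)-(\hat q-q_0)(w_3-\bar w).
\end{equation}
By \eqref{ic}, $q-q_0\le\sigma(x'-w_0)/b=o(\sigma)$ on $[x,w_3)$. The density is nearly constant on the window, so $w_3-\bar w\ge(\frac12-o(1))(w_3-x)$. Therefore
\[
b\,(q(w_3)-\hat q)\ge\sigma(w_3-\bar w)-\int_x^{w_3}(q-q_0)\ge0,
\]
and we have a plan. Since $\EE q\le\hat q\le q^*$ and $c$ is convex, the loss in profit is at most
\begin{equation}\label{loss}
O(L)\,\big(\Cov(w,q)+H\big).
\end{equation}

Call the sequence of windows \emph{admissible} unless it converges to $a$, with $a=w^*$ and $p$ affine on $J$. We claim that along an admissible sequence with $\Gamma>0$, the seller can then gain at least $k\Gamma$, for a constant $k>0$.

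If the limit is not $w^*$, a fixed positive mass of types in $J^\circ$ lies at or above $w_3$, and \eqref{gain} proves the claim. Otherwise $p$ is not affine on $J$. Let $\ell$ support $p$ at $w_*$ with slope $p'(w_*)$, and fix a cutoff $x_*\in J^\circ$ with $p(x_*)>\ell(x_*)$. Let $\rho(w)$ be zero below $w_*$ and proportional to $(p-\ell)(\min\{w,x_*\})$ above, with $\rho(x_*)=\Gamma$. For small $\Gamma$, $p-\rho$ satisfies (P1). Lower the quality of the types in $[w_*,w_3)$ by $\rho/b$, which keeps their utility, and raise prices from $w_3$ on by $\Gamma$. Then \eqref{ic} holds, and a running maximum restores monotonicity. Each margin in $J$ falls by at most $\Gamma/b$, so the gain is at least $\Gamma(1-G(w^*))/2$. This proves the claim.

It follows that \emph{no admissible sequence has $\Gamma>0$ and loss $o(\Gamma)$.}

\emph{Step 4: Pairs.} A \emph{pair} is a window on which $G$ consists of two atoms $w_1<w_2$. It is one pool, or two adjacent pools. We show that there is no admissible sequence of pairs on which $p$ is affine, and none along which $e$ has a positive limit.

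Let $\alpha$ and $\beta=1-\alpha$ be the conditional weights. Put $d=w_2-w_1$, $d_3=w_3-w_2$, $y_i=q(w_i)-q(w_{i-1})$ and
\[
X=\beta y_1d+\alpha y_2d_3>0 .
\]
Then $\Cov(w,q)=\alpha\beta y_2d$, and \eqref{Gamma} becomes
\[
\Gamma=X-\alpha\beta y_2d-(H+\beta y_1d)(\alpha d+d_3)/b .
\]
As the density is nearly constant, $w_1-x\ge(1-o(1))\alpha L/2$ and $x'-w_2\ge(1-o(1))\beta L/2$. Hence $d\le(1+o(1))L/2$. Under either hypothesis, \eqref{bind} gives $y_1/(w_1-x)\ge(1-o(1))y_2/d$. So each of the two terms of $X$ is at least $(1-o(1))\alpha\beta y_2d$.

If $p$ is affine on the window, $H=0$. Otherwise the window has two pools, so $d\sim L/2$ and $y_2$ is of order $L$. The kink of $p$ between the pools is $o(1)$, so $H=o(\alpha\beta L)$, and $H(L+d_3)=o(\alpha Ld_3)=o(X)$. In both cases
\begin{equation}\label{pair}
\Gamma\ge(\tfrac12-o(1))X\quad\text{and the loss is }o(X),
\end{equation}
contrary to Step 3.

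\emph{Step 5: Reduction to two cases.} Suppose types accumulate at $a'\in J^\circ\cup\{a\}$ from a side, within $J^\circ$, on which $e$ has a positive limit and sequences of windows are admissible. By Step 4 there are no pairs near $a'$ on that side. So every pool there has one atom, no two pools are adjacent, and every cutoff is a type.

We can thus pick a nearby $a''\in J^\circ$ that is either interior to an interval of cutoffs, or the left end of a pool and a limit of cutoffs from the left. Consider windows $[x,a'']$ with $x\uparrow a''$, and let $k'=e(a''-)/b>0$. Here $w_0=x$ and $\hat q-q_0\sim k'L/2$. By \eqref{bind} and \eqref{Gamma}, $\Gamma\sim k'L^2/4$ in the first case and $\Gamma\sim k'(w_3-a'')L/2$ in the second. The loss \eqref{loss} is $o(L^2)$, since $H=o(L)$. This contradicts Step 3.

Hence the types in $J^\circ$ are isolated atoms, and one of two cases remains.

\emph{Step 6: The case $a=w^*$, with $p$ affine on $J$.} The atoms form a sequence $w_j\uparrow a$. The margin is convex along it, as otherwise contracting mass from two atoms to one between them would be profitable. By Lemma \ref{margin} it is not strictly decreasing, so it is eventually increasing.

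Put $e_j=e(w_j)$. Since $y_j/e_j\to0$, there are consecutive atoms arbitrarily close to $a$, relabeled $0,1,2$, with $y_1/e_1\ge y_2/e_2$. Define $\alpha,\beta,d$ as in Step 4. Merge atoms $1$ and $2$, and sell them the average of their items with weight
\[
\xi=\frac{\beta e_1}{\alpha e_2+\beta e_1}\in[\beta,\ \beta e_1/e_2]
\]
on item $2$. At the merged mean, the line of this item meets $p$, and the buyer prefers it to item $0$ by $\beta dy_1-\xi\alpha dy_2\ge0$. No higher type prefers an average of two lower items to his own. As $\xi\ge\beta$, $\pi(w_2)\ge\pi(w_1)$ and $c$ is strictly convex, profit rises strictly, a contradiction.

\emph{Step 7: The case $a=w_*$.} By Step 4, near $a$ every pool has one atom and $p$ has a kink at every cutoff. Fix such a pool $K$ and a later atom $w^\dagger\in J^\circ$. Let $r(w)$ be the length of $K\cap[0,w]$. Pool lengths tend to zero at $a$, so there are pairs converging to $a$ whose left and right pools have lengths $B\le C$. On such a pair let $h$ be the chord minus $p$, and let $h=0$ elsewhere. Then $\max h\le\sigma B$ and $L=O(d_3)$.

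Replace $p$ by $p+\lambda(h+\kappa r)$. Determine the qualities of the finitely many atoms in $(w_0,w^\dagger]$ by equality in \eqref{ic} between neighbors, and keep all other qualities. The changes in quality obey the linear recursion
\[
b\,\delta q_j=(b-w_j+w_{j-1})\,\delta q_{j-1}+\delta p(w_j)-\delta p(w_{j-1}).
\]
The response to $h$ is $O(\sigma B)$ at $w_1$ and $w_2$. It is $O(\sigma Bd_3)$ afterwards, because $b\,\delta q_3=-d\,\delta q_1-d_3\,\delta q_2$. The response to $r$ at $w^\dagger$ is a positive constant. So some $\kappa=O(\sigma Bd_3)$ leaves $q(w^\dagger)$ unchanged.

Because of the kinks, the perturbed $p$ is convex for $\lambda\in[-\epsilon,1]$, for some $\epsilon>0$. By induction the qualities are increasing and at most $p'$, so each such $\lambda$ gives a plan. Profit is differentiable in $\lambda$ and maximal at $0$, and its only nonlinear term is the cost. As $c'$ is uniformly continuous, the loss at $\lambda=1$ is
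\[
o\Big(\int|\delta q|\,dG\Big)=o(\sigma Bd_3).
\]
At $\lambda=1$ the price function is affine on the pair, with $\alpha\sim B/L$ and $y_2\sim\sigma L/(2b)$. By \eqref{pair} and \eqref{gain}, pooling the pair now gains at least a constant times $\sigma Bd_3$. This is the final contradiction.
\end{proof}

\begin{lemma}\label{top}
The types of a simple optimal plan do not accumulate at $1$.
\end{lemma}

\begin{proof}
Suppose they do, so that cutoffs do too. All types and cutoffs below are taken in $(1-b/2,1)$, so the short-range observation will supply (P2). By Lemma \ref{margin} with $z=1$, the average of $\pi$ over the quantiles $[r,1]$ is increasing in $r$. As in Step 1 above, $q$ is not constant near $1$.

\emph{Step 1: One item for the tail.} Let $d\tilde G=e^{2w/b}dG$ and $d\nu(v)=\tilde G([v,1))\,dq(v)$. Put
\[
A(z)=\int(v-z)_+\,d\nu,\qquad B(z)=\int(v-z)_+\,dG .
\]
Then $0<A(z)/B(z)\le e^{2/b}(q(1-)-q(z))\to0$. So $\log(A/B)$ has a negative derivative at points $z$ arbitrarily close to $1$. At such a point, the $\nu$-mean of $(z,1)$ is below its $G$-mean, which we call $\bar w$.

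Let $\EE$ and $\tilde\EE$ be expectations under $G$ and $\tilde G$, conditional on $w>z$. Consider the item $(\hat q,\hat t)=(\tilde\EE q,\tilde\EE t)$, with line $\hat u$. Let $w_1$ be the last type at or below $z$, and let $\ell$ support $p$ at $w_1$ with slope $s=p'(w_1)$. The new item has three properties.

First, $\hat t-t(w_1)\le\bar w(\hat q-q(w_1))$, by \eqref{env} and the choice of $z$.

Second, $\hat t-c(\hat q)>\tilde\EE\pi\ge\EE\pi\ge\pi(w_1)$. This follows from strict convexity of $c$ and the monotonicity of upper-tail averages of $\pi$.

Third, $\hat u(\bar w)\ge\ell(\bar w)$. To see this, put $\rho=p-\ell\ge0$ and $\zeta=s-q+\rho/b$. For types $w'>w\ge w_1$, \eqref{ic} gives $\zeta(w')\ge\zeta(w)(1-(w'-w)/b)$. Since $\zeta(w_1)\ge0$ and $1-x\ge e^{-2x}$ on $[0,\frac12]$, the function $\zeta(w)e^{2w/b}$ is increasing. Hence $\tilde\EE[(w-\bar w)\zeta]\ge0$, and
\[
\hat u(\bar w)-\ell(\bar w)=\tilde\EE\big[\rho\,(1-(w-\bar w)/b)\big]+\tilde\EE[(w-\bar w)\zeta]\ge0 .
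\]

Contract the types above $z$ to $\bar w$ and sell them the new item. This strictly raises the expected margin. Suppose some cutoff $x$ has $G(x)=G(z)$. Then $p(x)=\ell(x)$, and we redefine $p$ on $[x,1)$ as the line through $(x,p(x))$ and $(\bar w,\hat u(\bar w))$. This gives a plan, a contradiction.

\emph{Step 2: Restoring (P1) in the remaining case.} Otherwise $w_1$ is the lower of the two atoms of a pool starting at some $x$. Above $x$ there are now two atoms, $w_1$ and $w_2=\bar w$, with items $1$ and $2$ and margins $\pi_1\le\pi_2$. Let item $0$ be that of the last type at or below $x$. Raise $t_2$ until either $u_2(w_2)=\ell(w_2)$ or $w_2$ is indifferent between items $1$ and $2$. In the first event, setting $p=\ell$ on $[x,1)$ gives a plan.

In the second event, define $\alpha,\beta,d,y_1,y_2$ as before, and let $\gamma$ be the average of $c'$ on $[q_1,q_2]$. In cases (a) and (b) we maintain $t_2-t_1=w_2y_2$.

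(a) If $y_1\le\alpha y_2$, lower $w_1$ by $\beta\delta$, raise $w_2$ by $\alpha\delta$, and lower $t_1$ by $\beta\delta y_1$. The average margin changes by $\beta\delta(\alpha y_2-y_1)\ge0$. Condition (P3) is preserved, and $u_1(w_1)\ge\ell(w_1)$ because $q_0\le s$.

(b) If $\gamma\ge w_1$, raise $w_2$ and shift mass to $w_1$ so that $\beta d$ is constant. The average margin $\pi_1+\beta dy_2+\beta(w_1-\gamma)y_2$ does not fall.

In either case, continue until the points $(x,p(x))$, $(w_1,u_1(w_1))$ and $(w_2,u_2(w_2))$ are collinear, or a cutoff appears between the atoms. Until then the distribution is feasible and the third point is above the line through the first two. Take that line as $p$ on $[x,1)$, with an upward kink at the new cutoff if needed. This gives a plan.

(c) If $y_1>\alpha y_2$ and $\gamma<w_1$, merge both atoms at $w=w_1+\beta d$. Sell quality $q_2$ at the highest price for which $w$ prefers it to item $0$ and its line is at least $\ell$ at $w$. Define $p$ as in Step 1. If the first condition binds, the margin is at least
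\[
\pi_1+\beta dy_1+(w-\gamma)y_2\ge\pi_1+\beta(w_2-\gamma)y_2=\alpha\pi_1+\beta\pi_2 .
\]
If the second binds, the price is at least $t_2$, since $u_2\ge\ell$ at both $w_1$ and $w_2$. The margin is then at least $\pi_2$.

In every case we obtain a plan that is strictly better than the original.
\end{proof}

\subsubsection*{Tightness}

\begin{lemma}\label{tight}
Every optimal plan with finitely many types is tight and has $t_1\ge0$.
\end{lemma}

\begin{proof}
Write $s_i=p'(w_i)$, $e_i=s_i-q_i$, $d_i=w_i-w_{i-1}$ and $y_i=q_i-q_{i-1}$. Let $\mathrm{IC}_i$ be the constraint between $i$ and $i-1$. A \emph{piece} is a maximal interval on which $p$ is affine. Among finite optimal plans with a loose type, take one with the fewest types. Let $k$ be its last loose type, and let his piece start at $x_0$. If $k<n$, then $q_{k+1}>q_k$, as otherwise $k+1$ would be loose.

\emph{Step 1: Type $k$ is first in his piece.} Suppose not. Then $q_{k-1}<q_k$, since otherwise merging the two types gives a smaller counterexample. Merging a little mass from an earlier type $i$ of the piece into atom $k$, with $p$ and all qualities fixed, is feasible. So $S(w_i,q_k)\le S(w_i,q_i)$. This gives $\pi_k<\pi_i$ and $c'(q_k)>w_i+b>x_0+b$.

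Now subtract $\epsilon(w-x_0)_+$ from $p$, and $\epsilon$ from $q_j$ for all $j\ge k$. These prices fall by $\epsilon(x_0+b)$, so the margins rise. Each earlier type $i$ of the piece keeps his item. Since $e_i>0$, its line meets the new $p$ slightly above $w_i$, and we move his posterior there by adding mass from atom $k$. This raises profit further, a contradiction.

\emph{Step 2: $k<n$, $\mathrm{IC}_{k+1}$ binds, and $d_{k+1}>b$.} Otherwise a small rise in $q_k$ violates no incentive constraint. If $k<n$, optimality then requires $c'(q_k)\ge w_k+b$. Subtract $\epsilon(w-x_0)_+$ from $p$, and $\epsilon$ from $q_j$ for $j>k$ only. The room in $\mathrm{IC}_{k+1}$, if that constraint is present, changes by $\epsilon(b-d_{k+1})$. So this is feasible, and all margins from $k$ on rise, a contradiction.

It follows that $by_{k+1}\ge e_kd_{k+1}>be_k$, that is, $q_{k+1}>s_k$. So $k$ is alone in his piece $[x_0,x]$. Shift the indices so that $k=0$. Let $[x,x']$ be the next piece, and put $\psi=w_1-x$ and
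\[
R=D(x_0)\frac{w_0-x_0}{x-w_0}.
\]
By \eqref{haz}, $R>D(x)$.

\emph{Step 3: Type $1$ is not alone in his piece.} If he were, lower $s_0$ by $\epsilon/(x-w_0)$ and raise $s_1$ by $\epsilon/\psi$, keeping $p(x_0)$ and all qualities. This leaves $\mathrm{IC}_1$ unchanged and relaxes $\mathrm{IC}_2$. Profit changes by $\epsilon\,[R-D(x')(x'-w_1)/\psi]$, which is positive by \eqref{haz}.

\emph{Step 4: The average $\gamma$ of $c'$ on $[q_0,q_1]$ is at most $w_1$.} Otherwise lower $s_0$ by $\epsilon$. Raise all prices from type $0$ on by $\epsilon(w_0-x_0)$. From type $1$ on, obtain the remaining fall $\epsilon(x-w_0)$ in $p$ by trimming at unit price $w_1$. This preserves $\mathrm{IC}_1$ and raises profit.

\emph{Step 5: Moving the kink.} Keep all qualities, and raise all prices from type $0$ on by $\kappa$. Lower $p$ by $\kappa$ on $[x,1)$, extend it linearly down to $x-\delta$, and join it linearly to $(x_0,p(x_0))$. Type $0$ becomes the mean of $[x_0,x-\delta]$, and $\kappa$ is chosen so that his line meets the new $p$ there. That mean is below $w_0$, so the new $p$ is at least his line at $w_0$. This inequality rearranges to
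\[
\kappa\ge(s_1-s_0)\,\delta\,\frac{w_0-x_0}{x-\delta-w_0}.
\]
The price increase therefore earns at least $R(s_1-s_0)\delta$.

Add the values in $[x-\delta,x]$ to atom $1$, with enough mass from atom $2$ to keep its mean at $w_1$. For small $\delta$ we have a plan. To first order, the reassignment costs
\[
f(x-)\,\delta\,\big[(\pi_2-\pi_1)\psi/d_2-(\pi_1-\pi_0)\big].
\]
Here $\pi_1-\pi_0=(w_1-\gamma)y_1$ and $\pi_2-\pi_1\le(w_2-\gamma)y_2$. Moreover $by_1\ge(s_1-q_0)\psi$ and $by_2\le e_1d_2$, so $y_1\ge y_2\psi/d_2$. By Step 4, the bracket is at most $\psi y_2$. Finally, $y_2\le s_1-q_1<s_1-s_0$, and $f(x-)\psi\le D(x)$ by \eqref{haz}. So the cost is at most $D(x)(s_1-s_0)\delta+o(\delta)$, which is less than the gain. This contradiction shows that no type is loose.

Return to the original indices. If $U(w_1)=0$, then $t_1=w_1q_1\ge0$. Otherwise $q_1=s_1$ by tightness, and $p(0)=0$, since we could otherwise subtract a constant from $p$. Then $t_1=bq_1\ge0$.
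\end{proof}

\subsubsection*{Completing the proof}

By Lemmas \ref{exist}, \ref{interior} and \ref{top}, there is a finite optimal plan with at most two types per pool. By Lemmas \ref{tight} and \ref{implement} it gives an outcome, which is optimal by Lemma \ref{relax}. Consequently every optimal outcome gives an optimal plan.

Merge such a plan and suppose it has infinitely many types. All extreme points of $\mathcal K$ have finite support. By the Krein--Milman theorem, the union of their supports is infinite. Fix an extreme point $G'$. Some interval containing no atom or cutoff of $G'$ contains six points $v_1<\dots<v_6$ of this union, and $p$ is affine on it. We have $q(v_3)<p'(v_3)$, as otherwise $v_3,\dots,v_6$ would share an item. Hence $v_1$ and $v_2$ have different items, and $v_3$ strictly prefers his own item to that of $v_1$.

Mix $G'$ with a small weight on extreme points that charge $v_1$ and $v_3$. Then spread any mass in $(v_1,v_3)$ to these two points. This is feasible because $I_{G'}$ is bounded away from zero on $[v_1,v_3]$. A small move in the opposite direction is feasible too, so profit is unchanged. The result is a finite optimal plan in which $v_3$ is loose, contrary to Lemma \ref{tight}.

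So the merged plan is finite and tight, which proves (i) and (iii). After the deletion in (ii), $u\le p$ by Lemma \ref{implement}, with equality almost surely under the original distribution. This proves (ii). \qed

\subsection*{Proof of Proposition \ref{uq}}

\emph{Step 1: An upper bound.} Take an optimal tight plan with at most two types per pool. The $y_i=q_i-q_{i-1}$ units of quality above $q_{i-1}$ are sold to all types from $w_i$ on, at the unit price $v_i=(t_i-t_{i-1})/y_i\le w_i$. To a pool $[x,x']$ with mean $\bar w$ associate the \emph{offer} with unit price $\hat v=\min\{\bar w,x+b\}$ and demand $D(x)$. We claim that the units can be reassigned to these offers with the same cost and no less revenue.

Label the first type of the pool $1$, and put $\psi=w_1-x$. Then
\[
y_1(x+b-v_1)=u_1(x)-u_0(x)\ge u_1(x)-p(x)=e_1\psi\ge0 .
\]
So $v_1\le\hat v$, and we assign these units to the pool's offer. Suppose the pool has a second type, with $y_2>0$, and define $\alpha,\beta,d$ as before. His increment has demand $\beta D(x)+\alpha D(x')$. Assign a share $\beta$ of each of its units to this pool's offer and a share $\alpha$ to the next pool's offer, whose price is at least $x'\ge v_2$. It remains to check that
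\[
y_1(\hat v-v_1)\ge\beta y_2(v_2-\hat v).
\]
We have $e_1\ge y_2>0$. Tightness then gives $v_1=w_1$ and $y_1\ge e_1\psi/b\ge y_2\psi/d$. Also $v_2\le w_1+b$, because $u_2(w_1)\ge p(w_1)$. If $\hat v=x+b$, the left side is at least $y_2\psi$, and $v_2-\hat v\le\psi$. If $\hat v=\bar w$, the left side is $y_1\beta d\ge\beta y_2\psi$, and $v_2-\hat v\le\alpha d\le\psi$ by uniformity. The claim follows.

Thus profit is at most what is earned by giving each unit $y$, of marginal cost $y$, its best offer or leaving it unsold. Write the cutoffs from the top as $1-2bz_j$, with $0=z_0<z_1<\dots$, and put $L_j=z_j-z_{j-1}$. Substitute $y=1+b-4bx$. Offer $j$ earns $4b^2(x^2-\ell_j(x))$ on unit $y$, where
\[
\ell_j(x)=(x-z_j)^2+\tfrac12z_j(1-L_j)_+,\qquad\ell_0(x)=x^2 .
\]
Therefore
\begin{equation}\label{bound}
\text{profit}\le\frac{(1+b)^3}{12}-16b^3\Lambda,\qquad\Lambda=\int_0^T\min_j\ell_j(x)\,dx .
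\end{equation}

\emph{Step 2: Only the top pool can be short.} Minimize $\Lambda$ over configurations with at most a given number of points in $[0,1/(2b)]$. Deleting a point that is nowhere strictly best does not raise $\Lambda$, so assume that every point is strictly best somewhere. Suppose $L_1,L_2<1$, and let $x^*$ be the right end of the interval where $z_2$ is best. The contribution of $[0,x^*]$ to $\Lambda$ is
\[
\frac{(x^*)^3}3-z_2\Big(x^*-\frac{1+z_1+z_2}4\Big)^2-\frac{z_1z_2^3}{16(z_2-z_1)} .
\]
This is strictly concave in $z_1$, while $\ell_3,\ell_4,\dots$ do not depend on $z_1$, contradicting minimality. So either there is at most one positive point, or $L_1\ge1$, or $L_2\ge1$.

Let $j=0$ if $L_1\ge1$, and $j=2$ if $L_1<1\le L_2$. We claim that replacing the points after $z_j$ by $z_j+1,z_j+2,\dots$ does not raise $\Lambda$. Nothing changes on $[0,z_j]$, and points before $z_j$ are irrelevant beyond it. Fix $r<1/2$ and $i>j$. If $\epsilon=1-L_i>0$, then $z_i\ge2-\epsilon$, so the constant term of $\ell_i$ is at least $\epsilon(2-\epsilon)/2$. This is at least $r^2-(r-\epsilon)^2$, and it exceeds $r^2$ if $\epsilon>r$. Hence, for any $L_i$,
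\[
\{\ell_i\le r^2\}\subseteq[z_i-r,\ z_i+r]\cap[z_{i-1}+1-r,\ \infty).
\]
Beyond $z_j$, the sublevel set of $\min_i\ell_i$ thus consists of $[z_j,z_j+r]$ followed by intervals of length at most $2r$, with gaps of at least $1-2r$. Unit spacing attains both bounds, so it maximizes the measure of this set in $[z_j,T]$. Its integrand there is at most $1/4$, so integrating over levels proves the claim.

If $j=2$ and $L_2>1$, translate $z_2,z_3,\dots$ to the left until $L_2=1$. This weakly increases the measure of every sublevel set in $[0,T]$. If there is at most one positive point and it is below $1$, add further points at unit spacing. In all cases we arrive at the points $z,z+1,z+2,\dots$ for some $z\in[0,1]$. Call the resulting value $\Lambda(z)$. The value of the ladder is $\Lambda(0)=\Lambda(1)$.

\emph{Step 3: The length of the top pool.} The best index switches from $j$ to $j+1$ at
\[
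x_0=\frac{1+z}4,\qquad x_1=\frac{(1+z)(2+z)}4,\qquad x_j=z+j-\frac12\quad(j\ge2).
\]
If $T\le x_1$, then $\Lambda(z)=T^3/3-z(T-x_0)^2$, which has a negative derivative because $T>1$. If $T>x_1$, differentiation gives
\[
\Lambda'(z)=\frac{(1+z)^2(3-4z)}{16}-\min_j\ell_j(T).
\]
Since $g<1/2$, this is negative when $T<z+1/2$. Let $\|\cdot\|$ denote distance to the nearest integer. For $T\ge z+1/2$ the last term is $\|\tau-z\|^2$, and
\[
\Lambda(z)=\frac T{12}+E(z)+\phi(\tau-z),
\]
where
\[
E(z)=\frac{z(1-z^2)(5+3z)}{48},\qquad\phi(v)=\int_0^v\Big(\|x\|^2-\frac1{12}\Big)dx .
\]

At an interior local minimum, $g(z)-\|\tau-z\|$ changes sign from negative to positive. As $g'<1$, this happens where $\|\tau-z\|$ decreases in $z$. So $z+g(z)$ crosses $\tau$, modulo $1$, from below. The function $z+g(z)$ is strictly concave. It rises from $\sqrt3/4$ to its maximum $\tau^\circ\approx0.912$ at $z^\circ=(2\sqrt{37}-6.5)/9\approx0.630$. Hence there is an interior local minimum $z(\tau)$ exactly when $\sqrt3/4<\tau<\tau^\circ$, and it is the smallest solution of $z+g(z)=\tau$. Its advantage over the ladder is
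\[
\Delta(\tau)=\phi(\tau)-E(z(\tau))-\phi(\tau-z(\tau)),\qquad\Delta'(\tau)=\|\tau\|^2-g(z(\tau))^2 .
\]
We have $\Delta(\sqrt3/4)=0$ and $\Delta'>0$ up to $\tau=1/2$. Beyond $1/2$, $\Delta'$ has the sign of $1-z-2g(z)$. This convex function is positive at $0$ and negative at $z^\circ$, so it changes sign once. Finally $\Delta(\tau^\circ)<0$, since $E(z^\circ)>0.05$ and $|\phi|\le1/(36\sqrt3)<0.017$. So $\Delta$ has a unique zero $\bar\tau\in(1/2,\tau^\circ)$, and is positive before it and negative after it. This defines $\bar\tau$; numerically $\bar\tau\approx0.645$. The $z$ of the proposition therefore minimizes $\Lambda$.

\emph{Step 4: The bound is attained.} Serve the pools $j$ with $x_{j-1}<T$. There are $\lfloor T\rfloor$ of them if $\tau\le\sqrt3/4$ and $\lfloor T\rfloor+1$ otherwise, which is $N$. They fit in $[0,1]$, because $2bz_j\le2b(T+\frac12)<1$. Give pool $j$ the quality $q^j=1+b-4bx_{j-1}$, which is the stated formula, and price each increment at $w^j$.

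Let $p$ be zero on the excluded values and equal to the line of item $j$ on each pool $j\ge2$. On the top pool continue it with slope $q^2+(q^1-q^2)/z\ge q^1$, where $q^2=0$ if $N=1$. This is a tight plan, so it gives an outcome by Lemma \ref{implement}. Each unit receives its best offer, so \eqref{bound} holds with equality. Every ladder earns at most the right side of \eqref{bound} evaluated at $\Lambda(1)$, which is strictly less when $\sqrt3/4<\tau<\bar\tau$. \qed

\subsection*{Proof of Proposition \ref{irregular}}

We fix a small $\delta>0$ and then let $\varepsilon\to0$. Constants in $O(\cdot)$ do not depend on $\delta$. Put $m=10^{-3}$ and $\bar q=6-\delta$. Spread the masses $\frac12-\varepsilon$, $\varepsilon$, $\frac12-m$ and $m$ uniformly over
\[
[0,\varepsilon^2],\qquad[0.45-\varepsilon^2,0.45],\qquad[0.5-\varepsilon^2,0.5],\qquad[1-\varepsilon^2,1].
\]
Let $F$ be the mixture of this distribution with the uniform one, the latter having weight $\varepsilon^2$. Let $c_0(0)=0$, and let $c_0$ have slope $\gamma_1=0.48$ on $[0,1]$ and $\gamma_2=0.75$ on $[1,\bar q]$. Take any $c$ as in Section 2 with $|c-c_0|\le\varepsilon^2$ and $c'(0)\ge0.4$. Define
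\[
\Pi_0=0.01+(5-\delta)m/4,\qquad\ell(w)=0.1+(2-\delta/5)(w-\tfrac12),
\]
and note that $\ell(0.45)=\delta/100$.

\emph{Step 1: A lower bound.} Use three pools with one atom each, with cutoffs $0.45$ and $1-\varepsilon^2$. Let $p(0)=0$, and give $p$ the slopes $\delta/45$, $2-\delta/5$ and $7$, so that $p=\ell$ on the middle pool. Then $w_1=O(\varepsilon)$, and \eqref{rec} gives items within $O(\delta\varepsilon)$ of $(0,0)$, $(1,\frac12)$ and $(\bar q,\bar q-\frac12)$. Multiply $p$ by a factor $1-O(\delta\varepsilon)$ to respect $\bar q$. By Lemma \ref{implement}, the seller can earn $\Pi_0-O(\delta\varepsilon)$.

\emph{Step 2: The shape of an optimal outcome.} Suppose an outcome with a finite menu is optimal, and take $p$ from the proof of Lemma \ref{relax}, so that $p\ge u$. Write $\bar G(v)=G([v,1])$. Since $G\in MPC(F)$,
\begin{equation}\label{mpc}
\int_{[v,1]}(w-\tfrac12)\,dG\le\frac m2-0.05\,\big(\bar G(v)-\tfrac12\big)_++O(\varepsilon^2).
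\end{equation}
Let $v_j\ge\gamma_j$ maximize $(v-\gamma_j)\bar G(v)$, with value $R_j$, and put $r_j=\bar G(v_j)$. Each unit of quality is bought by the types above its unit price, so profit is at most $R_1+(5-\delta)R_2+O(\varepsilon^2)$.

Put $\xi=m/2-r_2(v_2-\frac12)$. By \eqref{mpc}, $\xi\ge-O(\varepsilon^2)$ and $r_2\le2m+o(1)$. Also
\[
R_2=m/4-\xi/2-r_2(1-v_2)/2 .
\]
If $r_1<2r_2$, then $R_1<0.003$, contradicting Step 1. So $r_1\ge2r_2$. At $v_1$, \eqref{mpc} gives $(r_1-r_2)(v_1-\frac12)\le\xi-0.05(r_1-\frac12)_++O(\varepsilon^2)$, and hence
\[
R_1\le0.01+2\xi-0.02\,|r_1-\tfrac12|+O(\varepsilon^2).
\]
Comparison with Step 1 shows that $\xi$, $1-v_2$, $r_1-\frac12$ and $v_1-\frac12$ are all $O(\delta\varepsilon)$. Applying \eqref{mpc} at $0.47$ then gives $\bar G(0.47)\le\frac12+O(\delta\varepsilon)$. We fix $\delta$ so small that $\bar G(0.47)\le\frac12+\varepsilon/2$.

As $\varepsilon\to0$, $G$ converges to the distribution with masses $\frac12$, $\frac12-m$ and $m$ at $0$, $\frac12$ and $1$. The total amount by which the units fall short of their bounds $R_j$ tends to zero. So the price of each unit in $(0,1)$ tends to $\frac12$, and that of each unit in $(1,\bar q)$ tends to $1$. Therefore
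\[
u(0.47)\to0,\qquad p(w)\ge0.1-o(1)\ \text{ for each }w>\tfrac12,\qquad p(v_2)=u(v_2)\le\ell(1)+o(1).
\]
By convexity, $p\ge\ell-o(1)$ on $[0,\frac12]$.

\emph{Step 3: A loss-making item is sold.} Put $z=0.45-\delta/1000$. Then $p(z)\ge\delta/200$, so there is no type in $[z,0.47]$ and $G(z)\ge\frac12-\varepsilon/2$. Thus $F-G\le-\varepsilon/3$ on $[z,z']$, where $z'=0.45-\delta/2000$. If $x\in[\varepsilon^2,z]$ were a cutoff, then $F-G\le\varepsilon^2$ on $[x,z]$, and $I_G(z')$ would be negative. So one pool contains $[\varepsilon^2,z]$.

Let $w$ be the highest type below $z$. It is interior to this pool, because $G(z)>F(z)$. Since $p(w)=u(w)=o(1)$, the slope $s$ of $p$ on the pool is bounded away from zero. As $p\ge0$, it follows that $w=o(1)$ and $p(w)>0$. So $w$ buys a quality $q$ with $0<q<s$. The allocation must jump at $w$, as otherwise $u>p$ just to its left. Hence $w$ is an isolated type, and so an atom.

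\emph{Step 4: An improvement.} The menu is finite, so a single item of quality $q_-<q$ is chosen on some interval $[w-h,w)$. Take $h$ small and set
\[
q'=q-(s-q_-)h/b,\qquad q''=q'+(s-q')h/b,
\]
so that $q_-<q'<q''<q$. Add an item of quality $q'$, priced so that $w-h$ is indifferent between it and the item of quality $q_-$. Add an item of quality $q''$, priced so that $w$ is indifferent between the two new items.

Their lines meet $p$ at $w-h$ and at $w$, have slopes below $s$, and the items are not chosen below these points. So still $u\le p$. Type $w$ now buys $q''$ and pays $(w+b)(q-q'')$ less. All other types are below $w-h$ or above $w+b$, and keep their items. Thus $G$ remains optimal for the intermediary. Since $w+b<0.4\le c'(0)$, profit rises strictly, a contradiction. \qed

\end{document}
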